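\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Sn}{\mathbb S}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\BV}{\mathfrak B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\ydh}{{}^H_H\mathcal{YD}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
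\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Nichols algebras over semisimple Hopf algebras]
{Finite-dimensional Nichols algebras of simply laced type over semisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify, in terms of numerical data, the Nichols algebras with an irreducible simply laced root system of rank at least three over an arbitrary semisimple Hopf algebra. We construct three new infinite families of finite-dimensional Nichols algebras, and hence of Hopf algebras. One of their building blocks has three generators and dimension 36, and does not come from any group.
\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the classification program for finite-dimensional complex Hopf algebras $A$ whose coradical $H$ is a Hopf subalgebra. For such an algebra, $\gr A$ is the bosonization of $H$ with a graded Hopf algebra in the category $\ydh$ of Yetter-Drinfeld modules. The lifting method \cite{AS} divides the problem into three parts:
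\begin{enumerate}[(a)]
\item find the $V\in\ydh$ whose Nichols algebra $\BV(V)$ is finite-dimensional;
\item prove generation in degree one;
\item compute the liftings of $\BV(V)\#H$.
\end{enumerate}
Andruskiewitsch and Vay \cite{AV} carried this out for the algebra of functions on $\Sn_3$. There the answer to (a), a single Nichols algebra of dimension 12, is imported from the group algebra through a braided equivalence.

Most of what is known about (a) concerns groups:
\begin{itemize}
\item Heckenberger \cite{He} solved it for abelian groups, and Heckenberger and Vendramin \cite{HV1,HV2} for non-abelian groups in rank at least two. Here the rank is the number of simple summands of $V$.
\item Li \cite{Li1} solved it in rank two for non-abelian groups with a 3-cocycle.
\item Other coradicals have been treated by transport from a group \cite{AGM}, or one family at a time, see e.g. \cite{Sh,GM}.
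\end{itemize}
These works start from an explicit description of the simple objects of $\ydh$. No such description exists in general, since semisimple Hopf algebras are not classified.

In this paper we address (a) for \emph{all} semisimple $H$ at once, when the root system is simply laced of rank at least three. The answer is larger than the one for groups. Put $(k)_t=1+t+\dots+t^{k-1}$, and write the roots of $A_n$ as $e_i-e_j$, with $0\le i\ne j\le n$. The notion of a tuple of type $\Delta$ is recalled in Subsection \ref{subsec:nichols}.

\begin{maintheorem}
Let $H$ be a semisimple Hopf algebra and let $\Delta$ be an irreducible simply laced root system of rank $n\ge3$. Let $M$ be a tuple of simple objects of $\ydh$ of type $\Delta$. Then $\BV(M)$ is finite-dimensional, and there are integers $m\ge1$ and $\ell\ge2$ such that its Hilbert series is
\[
\prod_{\alpha\in\Delta_+}h_\alpha(t^\alpha)^m ,
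\]
with $h_\alpha$ as follows. In types $D$ and $E$, $h_\alpha=(\ell)_t$. In type $A_n$ there are integers $N_0,\dots,N_n$ between $1$ and $\ell-1$ such that $h_{e_i-e_j}$ is given by Table \ref{table}, and one of the following holds:
\begin{enumerate}[\rm (I)]
\item all $N_j\in\{1,\ell-1\}$;
\item $\ell=4$ and all $N_j=2$;
\item $\ell=6$ and all $N_j\in\{2,4\}$;
\item $\ell=6$ and all $N_j=3$;
\item $\ell=6$, all $N_j$ are odd, and some but not all of them equal $3$.
\end{enumerate}
Conversely, all the data in types $D$ and $E$, and all the data {\rm (I)--(IV)} for every $n\ge1$, occur for every $m$ over suitable semisimple Hopf algebras.
\end{maintheorem}

\begin{table}[ht]
\begin{tabular}{c|l|l|c}
$\ell$ & $\{N_i,N_j\}$ & $h(t)$ & $h(1)$\\ \hline
any & $\{1,1\}$, $\{\ell-1,\ell-1\}$ & $(\ell)_t$ & $\ell$\\
any & $\{1,\ell-1\}$ & $(2)_t$ & 2\\
4 & $\{2,2\}$ & $(2)_t(4)_t$ & 8\\
6 & $\{2,4\}$ & $(2)_t^2(3)_t$ & 12\\
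6 & $\{2,2\}$, $\{4,4\}$ & $(2)_t(3)_t(6)_t$ & 36\\
6 & $\{3,3\}$ & $(2)_t^2(3)_t(6)_t$ & 72\\
6 & $\{1,3\}$, $\{3,5\}$ & $(2)_t(3)_t$ & 6
\end{tabular}
\medskip
\caption{The Hilbert series attached to the root $e_i-e_j$.}\label{table}
\end{table}

Types $D$, $E$ and case (I) are the ones seen over groups; the non-diagonal simply laced examples of \cite{HV2} have $\ell=m=2$. Cases (II), (III) and (IV) with $m=1$ give Hopf algebras $\BV(M)\#H$ in which $\dim\BV(M)$ is
\[
8^{\binom{n+1}2},\qquad 12^{\,ab}\,36^{\binom a2+\binom b2}\quad(a+b=n+1),\qquad 72^{\binom{n+1}2},
\]
respectively. To our knowledge these families are new, although (II) for $n=2$ should be compared with the twisted examples of type $A_2$ in \cite{Li1}. The Nichols algebra used in \cite{AV} is the first member of (III), see Remark \ref{rem:FK}. The first member of (IV) has the Hilbert series of Gra\~na's algebra of dimension 72 \cite{G1}. The algebra of dimension 36 does not come from any group, even with a 3-cocycle (Proposition \ref{prop:notgroup}).

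The theorem also applies to arbitrary root systems of large rank: every indecomposable tuple of rank at least 9 with finite-dimensional Nichols algebra belongs to the list after one summand is deleted (Corollary \ref{cor:rank9}).

One point is left open. The data (V) exist in integral braided fusion categories, but we do not know whether they occur over a Hopf algebra. We do not discuss defining relations or liftings.

For the proof, we first split each root module into $m$ pieces by de-equivariantization. We then show that in type $A$ the braiding of each piece is a product of two commuting Hecke operators. This determines the associated representations of the braid groups, and the Nichols algebra is read off from Wenzl's work \cite{W}. Integrality of dimensions leaves only the cases listed.

The recognition step is in the spirit of \cite{BM,KW}. Products of Hecke symmetries are familiar from quantum matrix spaces \cite{Ha}. Our examples are analogues, in the fusion categories of quantum groups, of the parabolic restrictions of \cite{CL}. For Nichols algebras in such categories see also \cite{CrL,Li2}.

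\section{Preliminaries}

\subsection{Notation}
We work over $\CC$ and refer to \cite{EGNO} for fusion categories. We write $1$ for identity morphisms and $\one$ for the unit object. If $\varphi$ is defined on a product of two objects, then $\varphi_i$ denotes $\varphi$ acting on the factors $i,i+1$ of a longer product. For $q^2\neq1$ we put $[k]=(q^k-q^{-k})/(q-q^{-1})$.

\subsection{Braided fusion categories}
Let $\cC$ be an integral braided fusion category, for instance $\ydh$ with $H$ semisimple. We give it the ribbon structure $\theta$ for which all dimensions are positive integers. The \emph{monodromy} is $\mu_{X,Y}=c_{Y,X}c_{X,Y}$. If $X$ and $Y$ are simple, it acts on a simple summand $Z$ of $X\ot Y$ by $\theta_Z\theta_X^{-1}\theta_Y^{-1}$, which is a root of unity by Vafa's theorem. So $\mu_{X,Y}$ has finite order.

We say that $X$ \emph{centralizes} $Y$ if $\mu_{X,Y}=1$, or equivalently if $\tr\mu_{X,Y}=\dim X\dim Y$. The objects centralizing a given one form a fusion subcategory. An object centralizing all of $\cC$ is \emph{transparent}. We call $\cC$ \emph{reduced} if $\one$ is its only transparent simple object with twist $1$.

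If $X$ centralizes $Z$, the hexagon axioms give
\begin{equation}\label{eq:cent}
\mu_{X,Y\ot Z}=\mu_{X,Y}\ot1,\qquad \mu_{X\ot Y,Z}=1\ot\mu_{Y,Z}.
\end{equation}
By naturality, the first morphism then commutes with $1\ot\End(Y\ot Z)$, and the second with $\End(X\ot Y)\ot 1$.

Let $V$ be simple of dimension $d$ and let $\varphi\in\End(V\ot V)$. Put $\eps(\varphi)=d^{-2}\tr\varphi$. Both partial traces of $\varphi$ equal the scalar $d\,\eps(\varphi)$. For $c=c_{V,V}$ we have $\eps(c^{\pm1})=\theta_V^{\pm1}/d$, so
\begin{equation}\label{eq:dim}
\eps(c)\,\eps(c^{-1})=d^{-2}.
\end{equation}

By duality, $\varphi\in\End(X\ot Y)$ corresponds to a morphism $\hat\varphi:X^*\ot X\to Y\ot Y^*$. We call the image of $\hat\varphi$ the \emph{support} of $\varphi$. Note that $\hat\varphi$ factors through an object $D$ if and only if
\begin{equation}\label{eq:factor}
\varphi=(1\ot b)(a\ot1)\quad\text{for some } a:X\to X\ot D,\ \ b:D\ot Y\to Y.
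\end{equation}

\begin{lemma}\label{lem:supp}
Let $V$ be simple and $\varphi\in\End(V\ot V)$.
\begin{enumerate}[\rm (a)]
\item The endomorphisms of $V\ot V$ with support in a given fusion subcategory form a unital subalgebra.
\item Let $p\in\End(V\ot W)$ be an idempotent with image $U\ne0$. If $\varphi\ot1$ commutes with $1\ot p$, then every simple summand of $\supp\varphi$ occurs in $U\ot U^*$.
\item If $\cC$ is reduced and $\supp\varphi$ is transparent, then $\varphi$ is a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\varphi$ and $\varphi'$ satisfy \eqref{eq:factor} with $D$ and $D'$, then $\varphi+\varphi'$ and $\varphi\varphi'$ satisfy it with $D\oplus D'$ and $D\ot D'$.

(b) Write $p=gf$ with $fg=1_U$. Then $(\varphi\ot1)(1\ot p)=(1\ot g)\psi(1\ot f)$ for some $\psi\in\End(V\ot U)$. Write $\psi$ as in \eqref{eq:factor}, with $D=\supp\psi\subseteq U\ot U^*$, and take the partial trace over $W$. The left side becomes $(\dim U/\dim V)\varphi$. The right side becomes $(1\ot b')(a\ot1)$, where $b'$ is the partial trace of $gb(1\ot f)$. So $\hat\varphi$ factors through $D$.

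(c) A simple summand $D$ of $\supp\varphi$ satisfies $\Hom(D\ot V,V)\ne0$ and $\mu_{D,V}=1$. Hence $\theta_D=1$, and $D=\one$. Since $\one$ occurs once in $V\ot V^*$, it follows that $\hat\varphi$ is a multiple of $\hat 1$.
\end{proof}

\subsection{Nichols algebras and root systems}\label{subsec:nichols}
For $V\in\cC$, the component $\BV^r(V)$ is isomorphic to the image of the symmetrizer $\sum_{w\in\Sn_r}c_w$ on $V^{\ot r}$. So braided tensor functors preserve the Hilbert series $\sum_r\dim\BV^r(V)\,t^r$. If $V$ centralizes $W$, then $\BV(V\oplus W)\simeq\BV(V)\ot\BV(W)$ as graded objects, cf. \cite{G2}.

Let $M=(V_1,\dots,V_n)$ be a tuple of simple objects of $\ydh$, and put $\BV(M)=\BV(V_1\oplus\dots\oplus V_n)$. The Cartan matrix of $M$ has off-diagonal entries $a_{ij}=-\max\{k:(\ad V_i)^kV_j\ne0\}$, provided these are finite. The $i$-th reflection of $M$ replaces $V_i$ by $V_i^*$ and $V_j$ by $(\ad V_i)^{-a_{ij}}V_j$. It is again a tuple of simple objects \cite{AHS}.

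Let $\Delta$ be an irreducible simply laced root system, with $(\alpha,\alpha)=2$ for all roots. We say that $M$ is \emph{of type} $\Delta$ if $M$ and all its iterated reflections have the Cartan matrix of $\Delta$. When $\dim\BV(M)<\infty$, this just means that the root system of $\BV(M)$ is $\Delta$.

\begin{definition}
A \emph{$\Delta$-system} in $\cC$ is a family $(V_\alpha)_{\alpha\in\Delta}$ of simple objects such that $V_{-\alpha}\simeq V_\alpha^*$ and:
\begin{enumerate}[(R1)]
\item if $(\alpha,\beta)=0$, then $V_\alpha$ centralizes $V_\beta$;
\item if $(\alpha,\beta)=-1$, the image of $1-\mu$ on $V_\alpha\ot V_\beta$ is isomorphic to $V_{\alpha+\beta}$;
\item if $(\alpha,\beta)=-1$, then $(1+c_1)(1-\mu_2c_1)(1-\mu_2)=0$ on $V_\alpha\ot V_\alpha\ot V_\beta$.
\end{enumerate}
It is \emph{reduced} if the fusion subcategory that it generates is reduced.
\end{definition}

\begin{prop}\label{prop:HS}
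A tuple $M$ is of type $\Delta$ if and only if $M=(V_{\alpha_1},\dots,V_{\alpha_n})$ for some $\Delta$-system in $\ydh$, where the $\alpha_i$ are the simple roots. In that case $\BV(M)\simeq\bigotimes_{\alpha\in\Delta_+}\BV(V_\alpha)$ as graded objects, with $V_\alpha$ in degree $\alpha$.
\end{prop}

\begin{proof}
By \cite[Prop. 6.5]{HS}, the images of the operators in (R2) and (R3) are isomorphic to $(\ad V_\alpha)V_\beta$ and $(\ad V_\alpha)^2V_\beta$. So, given a $\Delta$-system, the tuples attached to the bases of $\Delta$ have the required Cartan matrix and are permuted by the reflections.

Conversely, let $M$ be of type $\Delta$. By \cite[Thm. 7.2]{HS} there are simple objects $V_\alpha$ giving the stated decomposition and such that, with $V_{-\alpha}=V_\alpha^*$, the iterated reflections of $M$ are the tuples attached to the bases of $\Delta$. Two roots with $(\alpha,\beta)\in\{0,-1\}$ form a base of the set of roots in their span, so they belong to a base of $\Delta$. This gives (R1)--(R3).
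\end{proof}

\subsection{Hecke algebras}
Let $q^2$ be a root of unity of order $\ell\ge2$, and let $z=q-q^{-1}$. The Hecke algebra $\cH_r$ has generators $T_1,\dots,T_{r-1}$, subject to the braid relations and to $T_i^2=1+zT_i$. Its Jucys-Murphy elements are $J_1=1$ and $J_{i+1}=T_iJ_iT_i$.

A \emph{Markov trace} with parameter $\eta$ is a trace $\tau$ on $\bigcup_r\cH_r$ such that $\tau(1)=1$ and $\tau(hT_r)=\eta\,\tau(h)$ for $h\in\cH_r$. It is determined by $\eta$, because
\begin{equation}\label{eq:tower}
\cH_{r+1}=\cH_r+\cH_rT_r\cH_r.
\end{equation}
For $1\le N\le\ell-1$, let $\tau_N$ be the Markov trace with parameter
\[
\eta_N=\frac z{1-q^{-2N}}=\frac{q^N}{[N]}.
\]

A partition $\lambda$ is \emph{$N$-admissible} if it has at most $N$ rows and $\lambda_1-\lambda_N\le\ell-N$. A standard tableau is $N$-admissible if all its initial subshapes are. We use the following result of Wenzl \cite[\S\S2--3]{W}. For each $N$-admissible $\lambda\vdash r$ there is a simple $\cH_r$-module $D^\lambda_N$ with a basis indexed by the $N$-admissible tableaux of shape $\lambda$. The element $J_i$ acts on a basis vector by $q^{2k}$, where $k$ is the content of the box containing $i$. If $\chi_N^\lambda$ is the character of $D_N^\lambda$, then
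\begin{equation}\label{eq:wenzl}
\tau_N|_{\cH_r}=[N]^{-r}\sum_\lambda s^N_\lambda\,\chi_N^\lambda,
\qquad s_\lambda^N=s_\lambda(q^{N-1},q^{N-3},\dots,q^{1-N})\neq 0.
\end{equation}
Here $s_\lambda$ is the Schur polynomial. The case of general $q$ follows from that of $q=e^{\pi i/\ell}$ by Galois conjugation and a change of sign. For $\ell\le3$ the trace $\tau_N$ is a one-dimensional character.

\begin{lemma}\label{lem:hecke}
\begin{enumerate}[\rm (a)]
\item If a Markov trace with parameter $z/(1-\kappa)$ vanishes on nilpotent elements, then $\kappa=q^{-2N}$ with $1\le N\le\ell-1$.
\item Let $B$ be a quotient of $\cH_r$ in which the $J_i$ are diagonalizable and whose simple modules are among the $D_N^\lambda$, for a fixed $N$. Then $B$ is semisimple.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a_r=\sum_{w\in\Sn_r}(-q)^{-l(w)}T_w$, so that $T_ia_r=-q^{-1}a_r$ for $i<r$. From $a_{r+1}=a_r\bigl(1+\sum_{s=1}^r(-q)^{-s}T_r\cdots T_{r-s+1}\bigr)$ we get
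\[
\tau(a_{r+1})=\tau(a_r)\Bigl(1-\frac z{1-\kappa}\sum_{s=1}^rq^{1-2s}\Bigr)=\tau(a_r)\,\frac{q^{-2r}-\kappa}{1-\kappa}.
\]
Now $a_\ell^2=\sum_wq^{-2l(w)}a_\ell=0$. Hence $\tau(a_\ell)=0$, and (a) follows.

(b) Represent an admissible $\lambda$ by $N$ particles at the distinct sites $\lambda_j-j\in\ZZ/\ell$. Adding a box admissibly moves one particle forward to an empty site, namely the content of the box. So an admissible tableau is determined by its \emph{weight}, the sequence of eigenvalues of the $J_i$, and consecutive entries of a weight differ.

Suppose that exchanging the entries $i,i+1$ of the weight of $\mathfrak t$ gives the weight of an admissible tableau. Then these two moves involve different particles, so that tableau is $s_i\mathfrak t$, which has the same shape.

Let $e_{\mathfrak t}\in B$ be the projections onto the weight spaces. Their sum is $1$. The intertwiner $\psi_i=T_i(J_i-J_{i+1})+zJ_{i+1}$ exchanges the entries $i,i+1$ of a weight, and the pairs $\{e_{\mathfrak t},\psi_ie_{\mathfrak t}\}$ and $\{e_{\mathfrak t},T_ie_{\mathfrak t}\}$ have the same span. Fix a reduced word for each $w\in\Sn_r$. By induction on the length, the elements $\psi_we_{\mathfrak t}$ span $Be_{\mathfrak t}$. Such an element vanishes unless $w\mathfrak t$ is an admissible tableau. So $\dim B\le\sum(\dim D^\lambda_N)^2$, the sum being over the simple $B$-modules. Hence $B$ is semisimple.
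\end{proof}

\section{Nichols algebras of Hecke pairs}

Let $V\in\cC$ be simple, with braiding $c$. Suppose that $L,R\in\End(V\ot V)$ satisfy
\begin{equation}\label{eq:pair}
\begin{gathered}
c=LR=RL,\qquad L^2=1+zL,\qquad R^2=1+zR,\\
L_1R_2=R_2L_1,\qquad R_1L_2=L_2R_1 .
\end{gathered}
\end{equation}
Naturality gives $c_1c_2L_1=L_2c_1c_2$. Cancelling $R_1R_2$, we get the braid relation for $L$, and likewise for $R$. So $T_i\mapsto L_i$ and $T_i\mapsto R_i$ are commuting actions of $\cH_r$ on $V^{\ot r}$.

\begin{definition}
We call $(L,R)$ a \emph{Hecke pair of type} $(q;N,N')$ if \eqref{eq:pair} holds, the $J_i$ are diagonalizable in both actions, and
\[
\eps(L)=\eta_N,\qquad \eps(R)=\eta_{N'},\qquad \eps(c)=\eta_N\eta_{N'}.
\]
\end{definition}

The roles of $L$ and $R$ can be exchanged, so we may assume $N\le N'$.

\begin{prop}\label{prop:pair}
Suppose that $V$ has a Hecke pair of type $(q;N,N')$ with $N\le N'$. Then $(\dim V)^2=[N]^2[N']^2$, and the Hilbert series of $\BV(V)$ is
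\begin{equation}\label{eq:hilbert}
\prod_{a=1}^{N}\ \prod_{b=1}^{\ell-N'}\bigl(1+\xi^{\,N+\ell-N'+2-2a-2b}\,t\bigr),\qquad \xi=e^{\pi i/\ell}.
\end{equation}
\end{prop}

\begin{proof}
Let $d=\dim V$. We have $c^{-1}=(L-z)(R-z)$ and $\eta_N-z=q^{-N}/[N]$. So \eqref{eq:dim} gives $d^2=[N]^2[N']^2$.

Apply \eqref{eq:tower} to both actions and take partial traces. By induction on $r$, the functional $d^{-r}\tr$ on $\cH_r\ot\cH_r$ equals $\tau_N\ot\tau_{N'}$. On the other hand, $\tr$ is the sum of the characters of the modules $\Hom(Z,V^{\ot r})$, for $Z$ simple, with the positive coefficients $\dim Z$. By \eqref{eq:wenzl} and the linear independence of characters, all composition factors of these modules have the form $D^\lambda_N\ot D^\pi_{N'}$. Both actions are then semisimple by Lemma \ref{lem:hecke}(b). Thus
\begin{equation}\label{eq:decomp}
V^{\ot r}\simeq\bigoplus_{\lambda,\pi}D^\lambda_N\ot D^\pi_{N'}\ot V_{\lambda\pi},
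\qquad \dim V_{\lambda\pi}=d^{\,r}\,\frac{s^N_\lambda\, s^{N'}_\pi}{[N]^r[N']^r},
\end{equation}
with $V_{\lambda\pi}\in\cC$. The last fraction and $d^2$ are rational numbers, and they are rational functions of $q^2$ over $\QQ$. So we may evaluate them at $q=\xi$. We do so from now on; then $\dim V_{\lambda\pi}=s^N_\lambda s^{N'}_\pi$.

The symmetrizer is the image of $\sum_wT_w\ot T_w$. Simple $\cH_r$-modules are self-dual under $T_w\mapsto T_{w^{-1}}$. So the symmetrizer acts on $D^\lambda_N\ot D^\pi_{N'}\simeq\Hom_\CC(D^\pi_{N'},D^\lambda_N)$ by
\[
f\longmapsto\sum_wT_w\,f\,T_{w^{-1}}.
\]
Now $(T_w)$ and $(T_{w^{-1}})$ are dual bases of the symmetric algebra $\cH_r$. By the Schur relations and the Gasch\"utz-Ikeda lemma \cite[\S\S7.1--7.2]{GP}, this map has rank one if the two modules are isomorphic and projective, and is zero otherwise.

The module $D_N^\lambda$ has the residues of $\lambda$, so it lies in the block of $\lambda$. Blocks are classified by $\ell$-cores \cite[Ch. 5]{Ma}. Hence $D^\lambda_N$ is projective exactly when $\lambda$ is an $\ell$-core, and it is then the only simple module in its block. The numbers $\lambda_j+N-j$ are distinct modulo $\ell$. So $\lambda$ is an $\ell$-core exactly when all of them are smaller than $\ell$, that is, when $\lambda$ fits in the $N\times(\ell-N)$ rectangle.

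Therefore the Hilbert series is $\sum s^N_\lambda s^{N'}_\lambda t^{|\lambda|}$, summed over the $\lambda$ in the $N\times(\ell-N')$ rectangle. Their hook lengths are smaller than $\ell$, and $[N'+k]=[\ell-N'-k]$. So the hook-content formula gives $s_\lambda^{N'}=s_{\lambda^t}^{\ell-N'}$, where $\lambda^t$ is the transpose. The dual Cauchy identity now yields \eqref{eq:hilbert}.
\end{proof}

Expanding \eqref{eq:hilbert} gives the entries of Table \ref{table}.

\begin{prop}\label{prop:notgroup}
Let $\ell=6$ and $N=N'\in\{2,4\}$. Then $\dim V=3$ and $\dim\BV(V)=36$. No Yetter-Drinfeld module over a group, with or without a $3$-cocycle, has a braiding with the same eigenvalues and multiplicities as $c_{V,V}$. In particular, if $V\in\ydh$, then $H$ is not group-theoretical.
\end{prop}

\begin{proof}
The dimensions come from Proposition \ref{prop:pair}. By \eqref{eq:decomp}, the eigenvalues of $c$ are $q^2,-1,q^{-2}$. These are the three cube roots of $-1$, and their multiplicities are $4,4,1$ or $1,4,4$.

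Let $W=\bigoplus_gW_g$ be a Yetter-Drinfeld module of dimension 3 over a group, with this spectrum. If some $\dim W_g\ge2$, or if two distinct degrees of $W$ commute, then $c_{W,W}$ has two opposite eigenvalues, which is not the case. So $W$ has three degrees, and each of them interchanges the other two by conjugation. Then $c_{W,W}$ permutes the six lines $W_g\ot W_h$, $g\ne h$, in two $3$-cycles. Each cycle contributes the three cube roots of some number. So all three multiplicities are at least 2, a contradiction.

Finally, if $H$ is group-theoretical, then $\ydh$ is braided equivalent to the category of Yetter-Drinfeld modules over a group with a 3-cocycle.
\end{proof}

\section{Nichols algebras of simply laced type}

\subsection{Passage to reduced systems}

\begin{lemma}\label{lem:split}
Let $(V_\alpha)$ be a $\Delta$-system generating $\cC$, with $\Delta$ of rank at least $2$. There are an integer $m\geq 1$ and a braided tensor functor $F$ from $\cC$ to an integral braided fusion category such that
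\[
F(V_\alpha)=V_\alpha^1\oplus\dots\oplus V_\alpha^m ,
\]
where each $(V^a_\alpha)_{\alpha\in\Delta}$ is a reduced $\Delta$-system. These systems centralize each other and are permuted transitively by braided autoequivalences.
\end{lemma}

\begin{proof}
By Deligne's theorem, the transparent objects of $\cC$ with twist $1$ form a category $\Rep G$. Let $F:\cC\to\cC_G$ be the de-equivariantization \cite[\S4]{DGNO}. The category $\cC_G$ is integral, braided and reduced, and $F$ is surjective and preserves twists. The group $G$ acts on $\cC_G$ and permutes transitively the simple summands of $F(V_\alpha)$. So these have a common multiplicity $k_\alpha$.

Let $\alpha+\beta+\gamma=0$. By (R2), $V_\alpha\ot V_\beta=V_\gamma^*\oplus K$, where $K$ has twist $\theta_{V_\alpha}\theta_{V_\beta}\ne\theta_{V_\gamma}$. So $F(K)$ and $F(V_\gamma^*)$ have no common summand. Let $Z$ be a simple summand of $F(V_\gamma)$. Counting the multiplicity of $Z^*$ in $F(V_\alpha)\ot F(V_\beta)$ gives
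\[
k_\gamma=k_\alpha k_\beta\sum_{X,Y}\dim\Hom(\one,X\ot Y\ot Z),
\]
where $X$ and $Y$ run over the distinct simple summands of $F(V_\alpha)$ and $F(V_\beta)$. The same holds after permuting $\alpha,\beta,\gamma$. Hence $k_\alpha=k_\beta=k_\gamma=1$, and the triples with $\Hom(\one,X\ot Y\ot Z)\ne0$ match the summands of the three objects bijectively. If $X$ and $Y$ are matched, then $1-\mu_{X,Y}$ has image $Z^*$. Otherwise $X$ centralizes $Y$.

So all $F(V_\alpha)$ have the same length $m$. Since the Dynkin diagram is a tree, we can number the summands $V_{\alpha_i}^a$ so that at adjacent vertices equal numbers are matched. Let $\cC^a$ be generated by $V^a_{\alpha_1},\dots,V^a_{\alpha_n}$. These subcategories generate $\cC_G$.

Let $a\ne b$. Then $V^b_{\alpha_i}$ centralizes $V^a_{\alpha_j}$ for $j\neq i$. It also centralizes the last two members of a matched triple $(V^a_{\alpha_i},Y,Z)$, and hence the first. Thus $\cC^a$ centralizes $\cC^b$. In particular, a transparent object of $\cC^a$ is transparent in $\cC_G$, so $\cC^a$ is reduced. Also, a summand of $F(V_\alpha)$ lies in at most one $\cC^a$, since it is not transparent.

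Matched summands do not centralize each other, so they cannot lie in different subcategories $\cC^a$. By induction on the height, each $F(V_\alpha)$ has exactly one summand $V_\alpha^a$ in each $\cC^a$, and matched summands have the same number. This gives (R2) and $V^a_{-\alpha}\simeq(V_\alpha^a)^*$. Conditions (R1) and (R3) pass to summands. Finally, $G$ preserves the matchings, so it permutes the $m$ systems transitively.
\end{proof}

\subsection{Systems of type $A$}
Let $(V_{ij})$, where $V_{ij}=V_{e_i-e_j}$, be an $A_n$-system with $n\ge3$. Let $i,j,k,l$ be distinct. By (R2), the monodromy of $V_{ij}\ot V_{jk}$ is
\[
\mu=1+(\kappa-1)p,
\]
where $\kappa\ne1$ and $p$ is an idempotent with image $V_{ik}$. Since $\mu$ is determined by the twists, $V_{ik}$ occurs only once in this product. We regard it as a subobject of $V_{ij}\ot V_{jk}$ and of $V_{jk}\ot V_{ij}$. The two embeddings are unique up to scalars, and they correspond under the braiding and under its inverse.

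Apply \eqref{eq:cent} to $V_{ij}\ot V_{jk}\ot V_{kl}$. It shows that $p_1$ and $p_2$ commute, that $\mu_2$ restricts to the monodromy of $V_{ik}\ot V_{kl}$, and that $\mu_1$ restricts to the monodromy of $V_{ij}\ot V_{jl}$. This has two consequences:
\begin{itemize}
\item the two iterated embeddings of $V_{il}$ have the same image, namely that of $p_1p_2$;
\item the scalar $\kappa$ depends only on the middle index $j$, and we call it $\kappa_j$.
\end{itemize}

We fix $V=V_{01}$, with braiding $c$, and let $a,b$ denote distinct indices other than $0,1$. Replacing $V_{ij}$ by $V_{ji}$ and then exchanging $0$ and $1$ gives another system with the same $V$. We refer to this as \emph{symmetry}. The next lemma splits $c^2$ into one factor for each of the two indices.

\begin{lemma}\label{lem:xy}
There are $x,y\in\End(V\ot V)$ of finite order, both different from $1$, with the following properties for every $a$.
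\begin{enumerate}[\rm (a)]
\item The morphism $x$ is the restriction of $\mu_1$ on $V\ot V_{0a}\ot V_{a1}$, and also of $\mu_2$ on $V_{a1}\ot V_{0a}\ot V$. The same holds for $y$, with $V_{0a}$ and $V_{a1}$ interchanged.
\item Both $x$ and $y$ commute with $c$. Moreover $xy=c^2$, $x_1y_2=y_2x_1$ and $y_1x_2=x_2y_1$.
\item Let $u=c(1-y^{-1})$. On $V\ot V\ot V_{1a}$ we have
\[
x_1p_2=p_2x_1=c_1\mu_2c_1p_2,\qquad u_1p_2=p_2u_1=(1-\kappa_1)\,p_2c_1p_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider $\mu_2$ on $V_{b1}\ot V_{0b}\ot V_{0a}\ot V_{a1}$. By (R1) and \eqref{eq:cent}, it preserves $V\ot V$. Its restriction $x$ has the first description for the index $a$ and the second for the index $b$.

It remains to see that the first description does not depend on $a$. Embed the second copy of $V$ in $V_{0a}\ot V_{ab}\ot V_{b1}$. Since $V$ centralizes $V_{ab}$, the morphism $\mu_{V,V_{0b}}$ is the restriction of $\mu_{V,V_{0a}}\ot1$. The two iterated embeddings of $V$ agree, so $a$ and $b$ give the same $x$.

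Being the restriction of a monodromy, $x$ has finite order. Its partial trace over the first factor gives
\begin{equation}\label{eq:epsx}
\eps(x)=\frac{\tr\mu_{V_{01},V_{0a}}}{\dim V_{01}\,\dim V_{0a}}.
\end{equation}
This is not $1$, because $V_{01}$ does not centralize $V_{0a}^*=V_{a0}$. So $x\neq1$. We obtain $y$ by symmetry.

(b) Let $\sigma_1,\sigma_2$ denote the braidings on products of $V$, $V_{0a}$ and $V_{a1}$. On $V\ot V_{0a}\ot V_{a1}$, the morphism $c^2$ is the restriction of
\[
\sigma_1\sigma_2^2\sigma_1=\sigma_1^2\cdot\sigma_2\sigma_1^2\sigma_2^{-1}.
\]
By (a) the two factors restrict to $x$ and $y$, so $c^2=xy$. On $V_{0a}\ot V_{a1}\ot V$, the morphism $cxc^{-1}$ is the restriction of $(\sigma_2\sigma_1)\sigma_1^2(\sigma_2\sigma_1)^{-1}=\sigma_1^{-1}\sigma_2^2\sigma_1$. By (a) it equals $x$.

In $V\ot V_{0a}\ot V_{a1}\ot V$, the morphisms $x_1$ and $y_2$ are restrictions of morphisms acting on disjoint pairs of factors. So they commute. The remaining claims follow by symmetry.

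(c) Embed $V\ot V\ot V_{1a}$ in $V\ot V_{0b}\ot V_{b1}\ot V_{1a}$. Then $x_1$ is the restriction of $\mu_1$, and $p_2$ is the restriction of $p_3$. So they commute. The image of $p_2$ is $V\ot V_{0a}\subseteq V\ot V_{0b}\ot V_{ba}$. Since $V$ centralizes $V_{ba}$, the morphism $x_1$ acts on it as $\mu_{V,V_{0a}}$.

By naturality, $c_1\mu_2c_1=\mu_{V,V\ot V_{1a}}$ also commutes with $p_2$ and acts on its image as $\mu_{V,V_{0a}}$. This proves the first claim. It also shows that
\[
c_1\mu_2c_1-x_1=c_1^2-x_1+(\kappa_1-1)\,c_1p_2c_1
\]
is annihilated by $p_2$ on either side. Multiply by $c_1^{-1}$ on the other side and use $u=c-c^{-1}x$. This gives the second claim.
\end{proof}

\begin{prop}\label{prop:A}
Let $(V_{ij})$ be a reduced $A_n$-system with $n\ge3$. There are a root of unity $q$, with $q^2$ of order $\ell\ge2$, and integers $1\le N_j\le\ell-1$, such that each $V_{ij}$ has a Hecke pair of type $(q;N_i,N_j)$. Moreover, one of the conditions {\rm (I)--(V)} holds.
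\end{prop}

\begin{proof}
We may assume that the system generates $\cC$.

\smallbreak
\emph{Step 1: two subalgebras.} Let $\cD_j$ be the subcategory of objects centralizing all $V_{kl}$ with $k,l\ne j$. Let $E_j\subseteq\End(V\ot V)$ be the subalgebra of endomorphisms with support in $\cD_j$. An object of $\cD_0\cap\cD_1$ centralizes all $V_{kl}$ with $\{k,l\}\ne\{0,1\}$, and hence also $V\subseteq V_{0a}\ot V_{a1}$. So $E_0\cap E_1=\CC$ by Lemma \ref{lem:supp}(c).

By Lemmas \ref{lem:xy}(c) and \ref{lem:supp}(b), each simple summand $D$ of $\supp x$ or $\supp u$ occurs in $V_{0k}\ot V_{0k}^*$ for every $k\ne0$; for $k=1$ this holds by the definition of support. Given $i,j\ne0$, choose $k\notin\{0,i,j\}$. Then (R1) shows that $D$ centralizes $V_{ij}$. Therefore $x,u\in E_0$. By symmetry, $y$ and $u'=c(1-x^{-1})$ lie in $E_1$.

\smallbreak
\emph{Step 2: the Hecke relations.} The element $u^2x^{-1}=(y-1)^2y^{-1}$ lies in $E_0\cap E_1$. So it is a scalar $z^2$, and $z\ne0$ because $y$ has an eigenvalue different from $1$. Put
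\[
R=z^{-1}(y-1),\qquad L=cR^{-1}.
\]
Then $R^2=y=1+zR$, $L^2=x$, $u=zL$ and $u'=R(L-L^{-1})$. Hence $L-L^{-1}$ lies in $E_0\cap E_1$, so it is a scalar $z'$.

By Lemma \ref{lem:xy}(c), $\mu_2c_1p_2=c_1^{-1}x_1p_2=L_1R_1^{-1}p_2$. So (R3) reads
\begin{equation}\label{eq:serre}
0=(1+L_1R_1)(1-L_1R_1^{-1})\,p_2=(1+zL_1-L_1^2)\,p_2=(z-z')L_1p_2 .
\end{equation}
Thus $z'=z$ and $L=z^{-1}(x-1)$. Together with Lemma \ref{lem:xy}(b), this proves \eqref{eq:pair}. Write $z=q-q^{-1}$. The eigenvalues of $y$ are among $q^{\pm2}$, so $q^2$ is a root of unity, of some order $\ell\geq2$.

\smallbreak
\emph{Step 3: the Jucys-Murphy elements.} The braid $\sigma_{r-1}\cdots\sigma_1^2\cdots\sigma_{r-1}$ is a product of conjugates of $\sigma_{r-1}^2$ by words in $\sigma_1,\dots,\sigma_{r-2}$. Evaluate it on the first $r$ factors of $V^{\ot(r-1)}\ot V_{0a}\ot V_{a1}$, where it is a monodromy. Its restriction to $V^{\ot r}$ is the corresponding product of conjugates of $L_{r-1}^2$ by words in the $c_i$. The $R_i$ cancel from these conjugates, so this product is the action of $J_r$ through $L$. Hence $J_r$ acts with finite order. The same holds for $R$ by symmetry.

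\smallbreak
\emph{Step 4: the traces.} Lemma \ref{lem:xy}(c) gives $zL_1p_2=(1-\kappa_1)p_2c_1p_2$. Multiplying by $L_1^{-1}$, we also get $zp_2=(1-\kappa_1)p_2R_1p_2$. Taking partial traces over the first factor, and using symmetry, we find
\[
\eps(R)=\frac z{1-\kappa_1},\qquad \eps(L)=\frac z{1-\kappa_0},\qquad\eps(c)=\eps(L)\eps(R).
\]
In particular $\eps(x)=1+z^2/(1-\kappa_0)$. The right side of \eqref{eq:epsx} is symmetric in $1$ and $a$, so $z^2$ is the same for $V_{01}$ and $V_{0a}$. By symmetry it is also the same for $V_{01}$ and $V_{a1}$. All of this applies to any root in place of $e_0-e_1$. So we can use the same $z$ and $q$ for all roots.

The normalized categorical trace pulls back, through $L$ and through $R$, to Markov traces that vanish on nilpotent elements. By Lemma \ref{lem:hecke}(a), $\kappa_j=q^{-2N_j}$ with $1\le N_j\le\ell-1$. This gives the Hecke pairs.

\smallbreak
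\emph{Step 5: integrality.} Let $k_j=[N_j]^2$ and $d_{ij}=\dim V_{ij}$. By Proposition \ref{prop:pair}, $d_{ij}^2=k_ik_j$. So $k_j=d_{ij}d_{jl}/d_{il}$ is rational. It is an algebraic integer, hence an integer. Therefore
\[
k_j=\frac{|1-\zeta^{N_j}|^2}{|1-\zeta|^2}\quad\text{for every primitive $\ell$-th root of unity $\zeta$.}
\]
If $N_j\in\{1,\ell-1\}$, then $k_j=1$. Otherwise $\ell\geq4$, and the choice $\zeta=e^{2\pi i/\ell}$ gives $k_j>1$, so $k_j\ge2$. Then every primitive $\zeta$ satisfies $|1-\zeta|^2\le2$, that is, $\operatorname{Re}\zeta\ge0$. The sum of the primitive roots is at most $1$, so $2\cos(2\pi/\ell)\le1$ and $\ell\le6$. Since $\operatorname{Re}e^{4\pi i/5}<0$, we get $\ell\in\{4,6\}$.

For $\ell=4$ and $N_j=2$ we have $k_j=2$. For $\ell=6$ and $N_j=2,3,4$ we have $k_j=3,4,3$. All products $k_ik_j$ are squares, which leaves (I)--(V).
\end{proof}

\subsection{Systems of types $D$ and $E$}

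\begin{prop}\label{prop:DE}
In a reduced system of type $D_n$ with $n\ge4$, or of type $E_6$, $E_7$ or $E_8$, all $V_\alpha$ are invertible. Their braidings $c_{V_\alpha,V_\alpha}$ are all equal to the same root of unity, which is not $1$.
\end{prop}

\begin{proof}
We may assume that the system generates $\cC$. Let $(\alpha,\beta_1)=-1$ and $V=V_\alpha$. In these types the Weyl group is transitive on such pairs. So there is a base in which $\alpha$ is the branch vertex, with neighbours $\beta_1,\beta_2,\beta_3$.

For $i\ne j$ apply Lemma \ref{lem:xy} to the $A_3$-subsystem with
\[
\beta_i=e_2-e_0,\qquad \alpha=e_0-e_1,\qquad \beta_j=e_1-e_3 .
\]
By part (a) of that lemma, $x=x^{(i)}$ and $y=x^{(j)}$, where $x^{(i)}$ is the restriction of $\mu_1$ on $V\ot V_{-\beta_i}\ot V_{\alpha+\beta_i}$. So $x^{(i)}x^{(j)}=c^2$ whenever $i\ne j$. Hence the three $x^{(i)}$ are equal, and $x=y$ and $u$ do not depend on $i,j$.

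By Lemmas \ref{lem:xy}(c) and \ref{lem:supp}(b), each simple summand $D$ of $\supp x$ or $\supp u$ occurs in $V_\delta\ot V_\delta^*$ for all $\delta\in\{\beta_i,\alpha+\beta_i:1\le i\le3\}$. Every simple root other than $\alpha$ is orthogonal to some $\beta_i$, and $\alpha+\beta_1$ is orthogonal to $\alpha+\beta_2$. So $D$ centralizes a set of generators of $\cC$. By Lemma \ref{lem:supp}(c), $x$ and $u=c(1-x^{-1})$ are scalars. As $x\ne1$, the braiding $c$ is a scalar, and $\dim V=1$ by \eqref{eq:dim}.

Now $\mu_{V_\alpha,V_{\beta_1}}=x^{-1}$, and (R3) says $(1+c)(1-x^{-1}c)=0$. Since $x^2=c^2$ and $x\ne1$, either factor gives $c=x$. Thus $c_{V_\alpha,V_\alpha}=\mu_{V_\alpha,V_\beta}^{-1}\neq1$ whenever $(\alpha,\beta)=-1$. This scalar is symmetric in $\alpha$ and $\beta$, and the claim follows.
\end{proof}

\subsection{Construction of the Hopf algebras}

\begin{prop}\label{prop:exist}
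Let $n\ge1$, and let $(\ell;N_0,\dots,N_n)$ satisfy one of {\rm (I)--(IV)}. Put $q=e^{\pi i/\ell}$. There are a semisimple quasitriangular Hopf algebra $H$ and an $A_n$-system in $\Rep H\subseteq\ydh$ such that $V_{ij}$ has a Hecke pair of type $(q;N_i,N_j)$.
\end{prop}

\begin{proof}
Let $N=1,2,2,3$ in cases (I), (II), (III), (IV) respectively, so that $N_j\in\{N,\ell-N\}$. Let $\cF$ be the fusion category of $U_q(\mathfrak{sl}_N)$ at level $\ell-N$ \cite[\S3.3]{BK}, and let $X$ be its vector representation. For $N=1$ we take $\cF=\operatorname{Vec}$ and $X=\one$. With $\nu=q^{-1/N}$ we have
\begin{equation}\label{eq:X}
\begin{gathered}
c_{X,X}=\nu T,\qquad T^2=1+zT,\qquad\eps(T)=\eta_N,\\
\mu_{X^*,X}=\nu^{-2}\bigl(1+(q^{-2N}-1)p\bigr),
\end{gathered}
\end{equation}
where $p$ is the projection onto $\one$. For the reverse braiding, \eqref{eq:X} holds with $\ell-N$, $-\nu^{-1}$ and $-T^{-1}$ in place of $N$, $\nu$ and $T$. Let $\cF_j$ be $\cF$ with the braiding for which \eqref{eq:X} holds with $N_j$, and let $\nu_j$ be the corresponding scalar.

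We remove the scalars $\nu_j$. Let $\Gamma_j=\langle\gamma_j\rangle$ be cyclic, of the same order as $\nu_j$. Give $\operatorname{Vec}_{\Gamma_j}$ the trivial associator and the braiding with $c_{\gamma_j,\gamma_j}=\nu_j^{-1}$. In the Deligne product of the categories $\cF_j\boxtimes\operatorname{Vec}_{\Gamma_j}$, $0\le j\le n$, let $X_j$ be the object $X\boxtimes\gamma_j$ of the $j$-th factor. Put
\[
V_{ij}=X_i\ot X_j^* .
\]

These objects are simple, and (R1) and (R2) follow from \eqref{eq:X}. The braidings of $X_i$ and of $X_j^*$ form a Hecke pair $(L,R)$ of type $(q;N_i,N_j)$ on $V_{ij}$; the Jucys-Murphy elements act as monodromies. On $V_{ij}\ot V_{ij}\ot V_{jk}$ we have $c_1\mu_2c_1p_2=L_1^2p_2$, because the monodromy of $V_{ij}\ot V_{ik}$ is that of $X_i\ot X_i$. So (R3) follows from the computation in \eqref{eq:serre}. The case of $V_{ki}$ in place of $V_{jk}$ is symmetric.

It remains to find a fiber functor on the category $\cK$ generated by the $V_{ij}$. Then $\cK\simeq\Rep H$ for a semisimple Hopf algebra $H$, and the braiding embeds $\cK$ in $\ydh$.

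Forget the gradings by the $\Gamma_j$. As fusion categories all $\cF_j$ equal $\cF$. Since $\cF$ is braided, the tensor product $\cF^{\boxtimes(n+1)}\to\cF$ is a tensor functor. It maps $\cK$ into the component $\cF^{(0)}$ of the $\ZZ/N$-grading of $\cF$ in which $X$ has degree 1. So it suffices to find a fiber functor on $\cF^{(0)}$.

In cases (I) and (II), $\cF^{(0)}$ is the category of vector spaces or of super vector spaces, and there is nothing to prove. In cases (III) and (IV), the invertible objects of $\cF$ form a subcategory $\Rep(\ZZ/N)$ of $\cF^{(0)}$, so their direct sum is an algebra $B$. They permute simply transitively the simple objects of $\cF^{(1)}$. These have highest weights $1,3$ in case (III), and $(1,0),(0,2),(2,1)$ in case (IV). Hence $X\ot B$ is the only simple right $B$-module in $\cF^{(1)}$. The right $B$-modules in $\cF^{(1)}$ thus form a module category of rank one over $\cF^{(0)}$, which is the same as a fiber functor.
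\end{proof}

In case (V), the same formula for $V_{ij}$, with $\cF_j=\operatorname{Vec}$ when $N_j\neq3$, gives an $A_n$-system in an integral braided fusion category. Only the construction of the fiber functor fails.

\begin{remark}\label{rem:FK}
Let $\ell=6$ and $(N_0,N_1)=(2,4)$. Then $\cF^{(0)}\simeq\Rep\Sn_3$ as fusion categories, and $\cF_0\boxtimes\cF_1$ is the Drinfeld center of $\cF$. So $X\boxtimes X^*$ defines a Yetter-Drinfeld module of dimension 3 over $\Sn_3$. Its braiding is $\nu_0\nu_1LR=-LR$, whose eigenvalues are cube roots of $1$. As in the proof of Proposition \ref{prop:notgroup}, its degrees must be the transpositions, and then the character of the centralizer is trivial. Hence $LR$ defines the same braid group representations as the module $M((12),\operatorname{sgn})$ of \cite{AV}.
\end{remark}

\subsection{The classification}

\begin{proof}[Proof of the Main Theorem]
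By Proposition \ref{prop:HS}, $M$ extends to a $\Delta$-system, and $\BV(M)\simeq\bigotimes_{\alpha\in\Delta_+}\BV(V_\alpha)$. By Lemma \ref{lem:split}, the Hilbert series of $\BV(V_\alpha)$ is $h_\alpha^m$, where $h_\alpha$ is the Hilbert series of $\BV(V_\alpha^1)$ and $(V^1_\alpha)$ is reduced. In types $D$ and $E$, Proposition \ref{prop:DE} gives $h_\alpha=(\ell)_t$, where $\ell$ is the order of the braiding. In type $A$, the claim follows from Propositions \ref{prop:A} and \ref{prop:pair}. All $h_\alpha$ are polynomials, so $\dim\BV(M)<\infty$.

For the converse, let first $m=1$. Cases (I)--(IV) follow from Propositions \ref{prop:exist}, \ref{prop:HS} and \ref{prop:pair}. In types $D$ and $E$ we use the usual braidings of Cartan type. They form $\Delta$-systems in $\operatorname{Vec}_\Gamma=\Rep\CC^\Gamma$, for a finite abelian group $\Gamma$ with a bicharacter.

In all cases the system lies in a braided category $\Rep H$. For general $m$, consider the equivariantization of $(\Rep H)^{\boxtimes m}$ under cyclic permutations. It is braided, and it is the category of modules over the semisimple Hopf algebra $H^{\ot m}\rtimes\CC[\ZZ/m]$. The objects induced from the $V_\alpha$ in the first factor are simple and form a $\Delta$-system. Each of them is a sum of $m$ copies of $V_\alpha$ that centralize one another. So its Nichols algebra has Hilbert series $h_\alpha^m$.
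\end{proof}

\begin{cor}\label{cor:rank9}
Let $H$ be semisimple. Let $M$ be a tuple of $n\ge9$ simple objects of $\ydh$, with indecomposable Cartan matrix, such that $\dim\BV(M)<\infty$. Then deleting a suitable entry of $M$ leaves a tuple of type $A_{n-1}$, which is described by one of {\rm (I)--(V)}.
\end{cor}

\begin{proof}
The root system of $M$ is finite and irreducible \cite{AHS,HS}. By \cite[Thm. 1.1]{CH}, it is $A_n$, $B_n$, $C_n$, $D_n$, or the union of $D_n$ with some of the roots $\pm2e_i$. Except in type $A_n$, where the claim is clear, every base contains $e_1-e_2,\dots,e_{n-1}-e_n$ after a signed permutation of the coordinates. The roots in the span of these form a system of type $A_{n-1}$, which is the root system of the corresponding subtuple. Now apply the Main Theorem.
\end{proof}

\end{document}
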